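\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\origin}{\mathbf{0}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\parent}{parent}
\DeclareMathOperator{\ancestor}{ancestor}

\begin{document}

\title{A short proof that Poissonian coloring converges to a self-similar
process of coalescing planar partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles arrive at random in the plane, and each copies the color of its
nearest predecessor. Aldous proved that the empirical measures of the colors
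converge in probability to Lebesgue measure on the pieces of a random
partition, and that these partitions form a self-similar coalescent in
reversed time. We give a short proof. One explicit expectation shows that only
finitely many colors reach any bounded set. Scale invariance then forces a
fixed point to be approached by just one color, and the rest is the law of
large numbers. The same argument gives almost sure convergence and compact
regions with boundaries of zero area.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let particles fall on the plane at Poisson times and places, so that there are
$e^t$ of them per unit area at time $t\in\Reals$. Stop at some time $t$ and
give every particle present its own color. From then on,
\begin{quote}
each arriving particle copies the color of the nearest particle already there.
\end{quote}
Aldous \cite{aldous} proved that in the limit each color occupies a definite
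region, and that the regions partition the plane. He also identified how the
partition depends on $t$. As $t$ decreases the particles vanish at rate $1$,
and a vanishing particle leaves its region to its nearest neighbor.

The difficulty is to rule out that colors remain mixed at arbitrarily small
scales. Earlier proofs do so by quantitative estimates over many scales
(section \ref{sec:background}). Our point is that a qualitative argument at
one scale is enough. Consider the event that two of the time-$t$ colors
accumulate at the origin. As $t$ decreases colors merge, so the event shrinks.
By scaling, its probability stays the same. So it is almost surely the same
event at any two times. But any {\em finite} set of colors has a positive
chance of merging into one during a given time interval. Hence the event has
probability zero, as soon as we know that only finitely many colors come near
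the origin.

\subsection{Notation and results}
\label{sec:outline}

We keep close to the notation of \cite{aldous}. Let $\bm{\Xi}$ be a Poisson
point process on $\Reals\times\Reals^2$ with mean measure $e^t\,dt\,dz$. A
point $\xi=(t_\xi,z_\xi)$ is a {\em particle} with birth time $t_\xi$ and
position $z_\xi$. Let $\Xi_{\le t}$ be the set of particles born by time $t$,
and $\ZZ_{\le t}$ the set of their positions, a Poisson process of rate $e^t$.
Define $\ZZ_{<t}$ likewise. We discard a null event so that the birth times
are distinct, the positions are distinct and dense, no particle is equidistant
from two others, and every $\ZZ_{\le t}$ is infinite and locally finite.

The particle nearest to $\xi$ among those born before it is $\parent(\xi)$.
The {\em line of descent} of $\xi$ is the sequence
$\xi,\parent(\xi),\parent(\parent(\xi)),\ldots$, and $\ancestor(t,\xi)$ is its
first term in $\Xi_{\le t}$. (Section \ref{sec:line} confirms that there is
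such a term.) For $\zeta\in\Xi_{\le t}$ define the {\em region}
\[
 A(t,\zeta)=\mbox{closure of }
 \{z_\xi:\ \xi\in\bm{\Xi},\ \ancestor(t,\xi)=\zeta\}
\]
and, for $u\ge t$, the empirical measure
\[
 \mu_{t,u,\zeta}=e^{-u}\sum_{\xi\in\Xi_{\le u}:\ \ancestor(t,\xi)=\zeta}
 \delta_{z_\xi}.
\]
The {\em frontier} $F_t$ is the set of points lying in $A(t,\zeta)$ for at
least two $\zeta\in\Xi_{\le t}$. The {\em state} at time $t$ is
$\bZ^{(t)}=\{(z_\zeta,A(t,\zeta)):\zeta\in\Xi_{\le t}\}$.

\begin{Theorem}
\label{T:process}
(a) Almost surely, for every $t$, the regions $A(t,\zeta)$,
$\zeta\in\Xi_{\le t}$, are compact and cover $\Reals^2$, and each bounded set
meets only finitely many of them. The set $F_t$ on which they overlap has area
zero and contains their boundaries.\\
(b) The law of the whole process $(\bZ^{(t)},t\in\Reals)$ is invariant under
the isometries of $\Reals^2$.\\
(c) As $t$ decreases, $\bZ^{(t)}$ is a Markov process with the following
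dynamics.
\begin{quote}
Particles are deleted independently at rate $1$. If $\xi$ is deleted at time
$t$ and $\zeta$ is then the nearest other particle, the region of $\zeta$
becomes $A(t,\zeta)\cup A(t,\xi)$. Regions change in no other way.
\end{quote}
(d) The image of $\bZ^{(0)}$ under $z\mapsto e^{-t/2}z$ has the law of
$\bZ^{(t)}$.
\end{Theorem}

Let $\Lambda_A$ denote the restriction of Lebesgue measure to $A$.

\begin{Theorem}
\label{T:limit}
Almost surely, for every $t$ and every $\zeta\in\Xi_{\le t}$,
\[
 \mu_{t,u,\zeta}\to\Lambda_{A(t,\zeta)}\quad\mbox{weakly as }u\to\infty .
\]
\end{Theorem}

These statements contain Theorems 1 and 2 of \cite{aldous}. There the
convergence is in probability, and the regions are measurable sets defined
modulo null sets, so (a) gives a partition in the sense of that paper. Section
\ref{sec:disjoint} shows how to make the regions literally disjoint. The
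assertion about boundaries is Conjecture 3 of \cite{aldous}.

Section \ref{sec:displacement} proves local finiteness, section
\ref{sec:coalescence} proves that $F_t$ is null, and section \ref{sec:main}
deduces the theorems. We use three standard facts about $\bm{\Xi}$. They are
instances of the mapping theorem, the marking theorem and the Mecke equation
\cite[Chapters 4 and 5]{last-penrose}.

\begin{description}
\item[Symmetry.] The law of $\bm{\Xi}$ is preserved by isometries of
$\Reals^2$ and, for each $s\in\Reals$, by the scaling
$(t,z)\mapsto(t+s,e^{-s/2}z)$.
\item[Thinning.] Let $\GG_t$ be the $\sigma$-field generated by $\ZZ_{\le t}$
and by the particles born after time $t$. Given $\GG_t$, the {\em ages}
$t-t_\zeta$ attached to the points $z_\zeta$ of $\ZZ_{\le t}$ are i.i.d.\
Exponential(1).
\item[Mecke equation.] For measurable $f\ge0$,
\[
 \Ex\sum_{\xi\in\bm{\Xi}}f(\xi,\bm{\Xi})
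 =\int_{\Reals^2}\int_{\Reals}
 \Ex f\big((t,z),\bm{\Xi}\cup\{(t,z)\}\big)\,e^t\,dt\,dz .
\]
\end{description}

\subsection{Background and earlier proofs}
\label{sec:background}

The proof in \cite{aldous} describes a line of descent by a Markov chain of
excluded regions and bounds their diameters geometrically. It then couples two
such chains, uses large deviation estimates to bound their coalescence time,
and constructs the limit measures by a Cauchy argument.

Preater \cite{preater} had earlier studied the coloring rule in a bounded
domain, and proved that the frontier there is null. Basdevant, Blanc, Curien
and Singh \cite{bbcs} proved that, for two colors in $[0,1]^d$, the frontier
has Hausdorff dimension strictly between $d-1$ and $d$. Their upper bound is
the closest earlier work to ours. Its key step \cite[Lemma 2.1]{bbcs} keeps a
ball monochromatic by defending it with an infinite sequence of ever thinner
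annuli, each discretized and controlled by a first-passage estimate. This is
then repeated at independent scales. As they note, Preater also uses a
first-passage argument. Lichev and Mitsche \cite{lichev-mitsche} use an
infinite-volume version of the result of \cite{bbcs} to show that the
genealogical tree in $\Reals^d$ is connected.

Several of our ingredients come from these papers. Regions are defined as
closures in \cite{bbcs}, and the empty annulus in our Lemma \ref{L:merge} is
the opening move of their construction. The use of thinning and scaling, and
the law of the birth times in Lemma \ref{L:line}, are from \cite{aldous}. A
discrete form of that law is used in \cite{lichev-mitsche} to bound the
lengths of ancestral paths. Sums of powers of edge lengths are a standard
object for this tree \cite{penrose-wade}. Playing an almost sure constancy
against a local modification is a familiar tactic in percolation
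\cite{newman-schulman}.

What we add is the weighted sum (\ref{def:W}), which controls all lines of
descent at once, and the scaling argument of section \ref{sec:coalescence}.
Together they take the place of the excluded regions and the coupling in
\cite{aldous}, and of the defense construction and its iteration in
\cite{bbcs}.

\section{A uniform bound on ancestor displacement}
\label{sec:displacement}

Over the whole plane, the distance from a particle to its time-$t$ ancestor is
unbounded. So we measure displacement through the slowly growing function
\[
 h(z)=(1+\|z\|)^{1/4}.
\]

\begin{Proposition}
\label{P:displacement}
Almost surely, for every $t$,
\[
 \sup_{\xi\in\bm{\Xi}}\big|h(z_\xi)-h(z_{\ancestor(t,\xi)})\big|<\infty .
\]
\end{Proposition}

\subsection{Birth times along a line of descent}
\label{sec:line}

Let $\ell(\xi)=\|z_\xi-z_{\parent(\xi)}\|$.

\begin{Lemma}
\label{L:line}
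Add a fixed particle $\xi=(t,z)$ to $\bm{\Xi}$, and let $t=T_0>T_1>\cdots$ be
the birth times along its line of descent. Then
\[
 \pi e^t\ell(\xi)^2,\quad T_0-T_1,\quad T_1-T_2,\quad\ldots
\]
are i.i.d.\ Exponential(1).
\end{Lemma}

\begin{proof}
Let $\HH_i$ be generated by $T_j$ and $\ZZ_{<T_j}$ for $0\le j\le i$. Then
$\ell(\xi)$ is $\HH_0$-measurable and $\Pr(\ell(\xi)>r)=\exp(-\pi e^tr^2)$.
Also $\HH_i$ determines the position of the $(i+1)$st ancestor, because the
$(j+1)$st ancestor sits at the point of $\ZZ_{<T_j}$ nearest to the $j$th.

We claim that, given $\HH_i$, the ages at time $T_i$ of the points of
$\ZZ_{<T_i}$ are i.i.d.\ Exponential(1). For $i=0$ this is the thinning
property. Suppose it holds for $i$. Then $T_i-T_{i+1}$ is the age of a point
chosen $\HH_i$-measurably, so it is Exponential(1) and independent of $\HH_i$.
We pass to $\HH_{i+1}$ by revealing this age and which of the other ages
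exceed it. By lack of memory the excesses are i.i.d.\ Exponential(1), which is
the claim for $i+1$. The induction proves both the claim and the lemma.
\end{proof}

In particular $T_i\to-\infty$ a.s. By the Mecke equation this holds a.s.\ for
all particles of $\bm{\Xi}$ at once, so $\ancestor(t,\xi)$ is always defined.

\subsection{Completing the proof of Proposition \ref{P:displacement}}

It is enough to treat all $t\ge k$, for a fixed integer $k$. For a particle
$\xi$ born after time $k$, let $g(\xi)\ge1$ be the number of steps from $\xi$
to $\ancestor(k,\xi)$, and put
\begin{equation}
 W=\sum_{\xi:\ t_\xi>k}\Big(\frac32\Big)^{g(\xi)}
 \frac{\ell(\xi)^4}{(1+\|z_\xi\|)^3}.
\label{def:W}
\end{equation}
For a particle added at $(t,z)$ with $t>k$, Lemma \ref{L:line} says that $g-1$
is Poisson$(t-k)$ and independent of $\ell$. It also gives
\[
 \Ex(3/2)^{g}=\tfrac32e^{(t-k)/2},\qquad \Ex\,\ell^4=2\pi^{-2}e^{-2t}.
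\]
So by the Mecke equation
\[
 \Ex W=\frac{3}{\pi^2}\int_k^\infty e^{(t-k)/2}e^{-2t}e^t\,dt
 \int_{\Reals^2}\frac{dz}{(1+\|z\|)^3}=\frac{6e^{-k}}{\pi},
\]
and $W<\infty$ a.s.

For $a,b>0$ we have $|a-b|\le|a^4-b^4|/a^3$. Use this, and then bound a single
term of (\ref{def:W}) by the whole sum. For every $\xi$ born after time $k$,
\[
 \big|h(z_\xi)-h(z_{\parent(\xi)})\big|
 \le\frac{\ell(\xi)}{(1+\|z_\xi\|)^{3/4}}
 \le W^{1/4}\Big(\frac23\Big)^{g(\xi)/4}.
\]
Along a line of descent $g$ drops by one at each step. So for every $t\ge k$
the supremum in Proposition \ref{P:displacement} is at most
$W^{1/4}\sum_{n\ge1}(2/3)^{n/4}<\infty$. \qed

\subsection{Consequences for the regions}

Define
\[
 K_t(x)=\{\zeta\in\Xi_{\le t}:x\in A(t,\zeta)\},\qquad
 U(t,\zeta)=A(t,\zeta)\setminus F_t .
\]
Thus $x\in F_t$ if and only if $K_t(x)$ has at least two elements.

\begin{Corollary}
\label{C:regions}
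Almost surely the following hold for every $t$.\\
(i) The time-$t$ regions are compact and cover $\Reals^2$, and each bounded
set meets only finitely many of them.\\
(ii) Each $U(t,\zeta)$ is open, and every particle located in it has time-$t$
ancestor $\zeta$. The set $F_t$ is closed and contains the boundaries of
$A(t,\zeta)$ and $U(t,\zeta)$.\\
(iii) For all $s\le t$ and $x\in\Reals^2$,
\begin{equation}
 K_s(x)=\{\ancestor(s,\zeta):\zeta\in K_t(x)\}.
\label{eq:K}
\end{equation}
In particular $F_s\subseteq F_t$.
\end{Corollary}

\begin{proof}
(i) By Proposition \ref{P:displacement} there is $C_t<\infty$ with
$|h(x)-h(z_\zeta)|\le C_t$ whenever $x\in A(t,\zeta)$. Since $h$ tends to
infinity, each region is bounded. Likewise the regions meeting a given bounded
set have their points $z_\zeta$ in a bounded set, so there are finitely many
of them. It follows that {\em any union of time-$t$ regions is closed}. The
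union of all of them contains every particle position, so it is $\Reals^2$.

(ii) The set $U(t,\zeta)$ is the complement of the union of the other regions,
so it is open. Every particle lies in the region of its own time-$t$ ancestor,
which gives the second assertion. The set $F_t$ is the complement of
$\bigcup_\zeta U(t,\zeta)$, and both boundaries lie in
$A(t,\zeta)\setminus U(t,\zeta)$.

(iii) We have $\ancestor(s,\xi)=\ancestor(s,\ancestor(t,\xi))$. Taking
closures, and using that unions of time-$t$ regions are closed, gives
\begin{equation}
 A(s,\eta)=\bigcup\{A(t,\zeta):\ \zeta\in\Xi_{\le t},\
 \ancestor(s,\zeta)=\eta\},\qquad\eta\in\Xi_{\le s}.
\label{eq:union}
\end{equation}
This is equivalent to (\ref{eq:K}).
\end{proof}

\section{Coalescence of the colors at a fixed point}
\label{sec:coalescence}

\begin{Proposition}
\label{P:null}
For each $t$ and $x$ we have $\Pr(x\in F_t)=0$. Almost surely,
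$\area(F_t)=0$ for every $t$.
\end{Proposition}

\subsection{The merging step}

A particle born after time $t$ chooses its parent without regard to the ages
of the particles in $\Xi_{\le t}$. Therefore
\begin{equation}
 \bZ^{(t)}\mbox{ is $\GG_t$-measurable.}
\label{eq:adapted}
\end{equation}
So, with the time-$0$ regions known, we are still free to ask for favorable
ages. We will not need any uniform lower bound on the chance of getting them.

\begin{Lemma}
\label{L:merge}
$\Pr(\origin\notin F_{-2}\mid\GG_0)>0$ almost surely.
\end{Lemma}

\begin{proof}
The set $K_0(\origin)$ is finite and nonempty, by Corollary
\ref{C:regions}(i). Let $r$ be the least positive integer such that
$\|z_\zeta\|\le r$ for all $\zeta\in K_0(\origin)$. Call a particle
$\zeta\in\Xi_{\le0}$ {\em inner} if $\|z_\zeta\|\le r$ and {\em annular} if
$r<\|z_\zeta\|\le3r$. Say there are $m$ inner and $n$ annular particles. By
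(\ref{eq:adapted}), the finite numbers $r,m,n$ are $\GG_0$-measurable. So by
thinning, the event
\begin{quote}
all inner particles are born during $(-2,-1)$, and all annular particles are
born during $(-1,0)$
\end{quote}
has conditional probability $(e^{-1}-e^{-2})^m(1-e^{-1})^n>0$ given $\GG_0$.

Suppose it occurs, and let $\zeta^*$ be the first inner particle to be born.
When any other inner particle is born, $\zeta^*$ is within distance $2r$ of
it. No annular particle is yet present, so every non-inner particle present is
at distance greater than $2r$. Its parent is therefore inner. Hence the line
of descent of every inner particle passes through $\zeta^*$. Since $\zeta^*$
is born after time $-2$, all inner particles have the same ancestor at time
$-2$. By (\ref{eq:K}), $K_{-2}(\origin)$ has just one element.
\end{proof}

\subsection{Proof of Proposition \ref{P:null}}

By symmetry, $\Pr(x\in F_t)$ depends on neither $x$ nor $t$. Since
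$F_{-2}\subseteq F_0$, and $\{\origin\in F_0\}\in\GG_0$ by (\ref{eq:adapted}),
\begin{align*}
 0&=\Pr(\origin\in F_0)-\Pr(\origin\in F_{-2})
   =\Pr(\origin\in F_0,\ \origin\notin F_{-2})\\
  &=\Ex\big[1_{\{\origin\in F_0\}}\,\Pr(\origin\notin F_{-2}\mid\GG_0)\big].
\end{align*}
Lemma \ref{L:merge} now forces $\Pr(\origin\in F_0)=0$, which proves the first
assertion. By Fubini's theorem, a.s.\ $\area(F_t)=0$ for all integers $t$.
This extends to all real $t$ because $F_t$ increases with $t$. \qed

\section{Proof of the main theorems}
\label{sec:main}

\subsection{Convergence of the empirical measures}

Let $\nu_u=e^{-u}\sum_{\xi\in\Xi_{\le u}}\delta_{z_\xi}$. For a square $Q$,
the number of points of $\ZZ_{\le u}$ in $Q$ is a Poisson counting process of
rate $\area(Q)$, evaluated at time $e^u$. By the strong law of large numbers,
almost surely $\nu_u(Q)\to\area(Q)$ for all dyadic squares $Q$. On this one
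event, upper and lower Riemann sums give
\begin{equation}
 \int\phi\,d\nu_u\to\int\phi(z)\,dz
\label{eq:lln}
\end{equation}
for {\em every} Riemann integrable $\phi$, that is, every bounded, compactly
supported, a.e.\ continuous $\phi$. In particular $\phi$ may depend on
$\bm{\Xi}$.

Take any $t$, any $\zeta\in\Xi_{\le t}$ and any bounded continuous $f\ge0$.
Write $A=A(t,\zeta)$ and $U=U(t,\zeta)$. By Corollary \ref{C:regions}(ii) and
the definition of $A$,
\[
 \int f1_U\,d\nu_u\ \le\ \int f\,d\mu_{t,u,\zeta}\ \le\ \int f1_A\,d\nu_u .
\]
The functions $f1_U$ and $f1_A$ have compact support. Off the null set $F_t$
they are continuous and equal. So by (\ref{eq:lln}) both bounds converge to
$\int_Af(z)\,dz$. This proves Theorem \ref{T:limit}. \qed

\subsection{The coalescing partitions}

Part (a) of Theorem \ref{T:process} is Corollary \ref{C:regions} together with
Proposition \ref{P:null}. Parts (b) and (d) follow from the symmetry of
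$\bm{\Xi}$, because isometries and scalings preserve the parent relation and
commute with taking closures.

For (c), first follow the region of one particle $\zeta$. For $t\ge t_\zeta$,
the particles with time-$t$ ancestor $\zeta$ are $\zeta$ itself, its children
born after time $t$, and all descendants of those children. The children of
$\zeta$ lie in the bounded set $A(t_\zeta,\zeta)$, so only finitely many are
born before any given time. Hence $t\mapsto A(t,\zeta)$ is a step function. It
changes only at the birth time $t=t_\xi$ of a child $\xi$, and there
\[
 A(t-,\zeta)=A(t,\zeta)\cup A(t,\xi).
\]
In reversed time, $t_\xi$ is the moment when $\xi$ is deleted. To say that
$\xi$ is a child of $\zeta$ is to say that $\zeta$ is then the nearest other
particle. So regions merge by the stated rule.

It remains to check the rates. The $\sigma$-fields $\GG_t$ grow as $t$
decreases, so by (\ref{eq:adapted}) $\GG_t$ determines $\bZ^{(u)}$ for all
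$u\ge t$. Given $\GG_t$, the waiting times until deletion are the ages, which
are i.i.d.\ Exponential(1). By (\ref{eq:union}), these waiting times and
$\bZ^{(t)}$ determine $\bZ^{(s)}$ for all $s\le t$. This gives the Markov
property and completes the proof of Theorem \ref{T:process}. \qed

\section{Discussion}

\subsection{Can the regions be made disjoint?}
\label{sec:disjoint}

The null sets $F_t$ can be shared out consistently for all $t$ at once.

First note that any two particles have a common ancestor. Indeed, let $r_t$ be
the distance from $\origin$ to the closed set $F_t$. It grows as $t$
decreases, it is distributed as $e^{-t/2}r_0$, and $r_0>0$ a.s.\ by
Proposition \ref{P:null}. So $r_t\to\infty$ a.s.\ as $t\to-\infty$. The open
disc of radius $r_t$ about $\origin$ is connected, so it lies in just one of
the disjoint open sets $U(t,\zeta)$. All particles in it have time-$t$
ancestor $\zeta$.

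Now let $S(\xi)$ be the set of birth times along the line of descent of $\xi$.
For $\xi\ne\xi'$ the symmetric difference of $S(\xi)$ and $S(\xi')$ is finite
and nonempty. Write $\xi\prec\xi'$ if its least element belongs to $S(\xi)$.
This lexicographic order is total. The map $\ancestor(s,\cdot)$ preserves
$\preceq$, because it truncates $S(\xi)$ to $S(\xi)\cap(-\infty,s]$.

At time $t$, give each point $x$ to the least particle of $K_t(x)$. The Borel
set given to $\zeta$ lies between $U(t,\zeta)$ and $A(t,\zeta)$, and these
sets partition the plane exactly. By (\ref{eq:K}), for $s\le t$ the time-$s$
owner of $x$ is the time-$s$ ancestor of its time-$t$ owner. So the merging
rule in (c) holds exactly too. The deletion rates still refer to $\GG_t$,
which determines the new sets modulo null sets. Isometries and scalings
preserve the order, so (b) and (d) also remain true.

\subsection{Other dimensions}

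Both theorems hold in $\Reals^d$ for every $d\ge1$, with scaling factor
$e^{-t/d}$. In Lemma \ref{L:line}, replace $\pi\ell^2$ by the volume of a ball
of radius $\ell$. In (\ref{def:W}), use the summand
$(3/2)^{g}\ell^{2d}(1+\|z\|)^{-3d/2}$. Since $\Ex\,\ell^{2d}$ is a constant
times $e^{-2t}$, we again have $\Ex W<\infty$, and taking $2d$-th roots gives
Proposition \ref{P:displacement} with the same $h$. The remaining arguments do
not involve the dimension.

\subsection{What the argument does not give}

The proof of Proposition \ref{P:null} supplies no rate. So we do not recover
the exponential tail for the coalescence time, which is an intermediate step
in \cite{aldous}, nor the bounds of \cite{bbcs} on the dimension of the
frontier. Theorems \ref{T:process} and \ref{T:limit} need neither.

\end{document}
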